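# DYNAMIC IMPORTANCE SAMPLING WITH BOUNDED RELATIVE ERROR FOR MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Dynamic importance sampling simulates a Markov chain under an exponential twist whose parameter is updated from the simulated history. Dupuis and Wang proved that, for a uniformly recurrent chain and a bounded additive functional, such schemes estimate a large deviation probability $p_n$ with second moment $p_n^2e^{o(n)}$. In this paper the factor $e^{o(n)}$ is replaced by a constant, for target sets that need not be convex or smooth and may have infinitely many minimum rate points. The bound holds for moments of any fixed order. It is proved under a recurrence condition of Donsker–Varadhan type, which allows unbounded functionals and unbounded eigenfunctions. Examples show that the relative error cannot in general be made to vanish, and that the bound can fail if either condition on the set is dropped or if the chain is only geometrically ergodic.

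**1. Introduction.** Suppose that $\bar X_n$ is an unbiased estimator of a small probability $p_n$. The average of $k$ independent copies satisfies

$$\text{relative error}=\frac1{\sqrt k}\Big(\frac{E[\bar X_n^2]}{p_n^2}-1\Big)^{1/2}.$$

The number of samples needed for a given accuracy is therefore governed by the ratio $E[\bar X_n^2]/p_n^2$. Importance sampling tries to keep this ratio small by simulating under another distribution and correcting with the likelihood ratio. When $p_n$ decays exponentially, a scheme is called asymptotically optimal if the ratio is $e^{o(n)}$. It has bounded relative error if the ratio is $O(1)$.

Exponential twists suggested by large deviations go back to Siegmund [22]. A single twist can perform very badly when the target set is not convex [12], and combinations of several twists are studied in [5, 21]. Dupuis and Wang [8, 9] instead let the twist depend on the current state. Theorem 3.1 of [9] shows that these dynamic schemes can be asymptotically optimal for $p_n=P\{S_n/n\in A\}$, where $S_n$ is a bounded additive functional of a uniformly recurrent chain. Explicit asymptotically optimal schemes were later built from subsolutions [10]. The extension beyond uniform recurrence was raised in Remark 2.1 of [9], and this restriction is still listed as a limitation of the method in [11].

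Sharper bounds are known in more structured settings. Chan and Lai [4] use mixtures of twists to obtain the ratio $O(\sqrt n)$ for smooth sets with a nondegenerate manifold of minimum rate points. They treat Markov random walks under minorization and drift conditions. For i.i.d. summands they show that such mixtures cannot beat $\sqrt n$. Blanchet, Leder and Glynn [2] prove that a dynamic twist has bounded relative error for i.i.d. summands and a sufficiently regular convex set. For Gaussian small noise problems with a smooth boundary and a unique minimizer, [17] obtains bounded or vanishing relative error for truncated estimators that go beyond exponential twisting.

The present paper shows that the dynamic schemes of [9] achieve bounded relative error for Markov chains and general sets. The basic result concerns $Ee^{-f(S_n)}$, and is uniform over all $n$ and all $f$ with a given Lipschitz constant. It implies bounded relative error for $p_n$ whenever the minimum rate points are interior to the domain of the rate function and $A$ is thick near them. Thickness is weaker than an interior cone condition. Uniform recurrence is needed only along the returns to a suitable set, so Gaussian autoregressions with unbounded functionals are covered.

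Bounding second moments by a Lyapunov inequality is a known technique [1, 2]. It is also classical that mollifying a solution of a convex Hamilton–Jacobi equation gives a one-sided inequality, and mollification is central to [10]. The new point is that the gap in this inequality, for a mollifier of large but fixed width, pays for the whole error made by restricting to exponential twists.

Section 2 gives the assumptions and the large deviation background. The main results are stated in Section 3, together with an outline of the argument. Section 4 describes the control and gives examples. The longer proofs are collected in the appendices.

## 2. Problem setup and background.

2.1. *Problem setup.* Let $\{Y_j\}$ be a Markov chain on a Polish space $\mathcal S$ with transition kernel $p(y,dz)$ and initial state $y_0$. We write $P_y,E_y$ when the chain starts from $y$ instead. Let $g:\mathcal S\to\mathbb R^d$ be Borel measurable, and put

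$$S_n\doteq\sum_{j=0}^{n-1}g(Y_j),\qquad G_k\doteq\sum_{j=1}^kg(Y_j),\qquad Z_k\doteq\sum_{j=1}^k(1+|g(Y_j)|).$$

For a Borel set $A\subset\mathbb R^d$, the quantity to be estimated is $p_n\doteq P\{S_n/n\in A\}$.

CONDITION 2.1. The chain is aperiodic. For every $\Lambda>0$ there are a Borel set $K\ni y_0$, an integer $m\ge1$, a probability measure $\nu$ on $K$ and constants $a,b>0$ with the following property. If $T$ and $\tau$ are the times of the first and the $m$th return to $K$, then $E_ye^{\Lambda Z_T}<\infty$ for all $y\in\mathcal S$, and

$$P_y\{Y_\tau\in B\}\ge a\nu(B),\qquad E_y[e^{\Lambda Z_\tau};Y_\tau\in B]\le b\nu(B)$$

for all $y\in K$ and Borel sets $B$.

REMARK 2.1. The assumptions of [9] are that $g$ is bounded and $a\nu\le p^{(m)}(y,\cdot)\le b\nu$ for all $y$. They give Condition 2.1 with $K=\mathcal S$. Example 4.1 verifies the condition from a drift inequality of the kind used in [7, 15].

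2.2. *Eigenfunctions and large deviations.* The next two propositions are versions of familiar facts [15, 19]. Since our hypotheses differ from those references, we prove them in Appendix B.

PROPOSITION 2.1. *Under Condition 2.1, the limits*

$$H(\alpha)\doteq\lim_n\frac1n\log Ee^{\langle\alpha,G_n\rangle},\qquad r(y;\alpha)\doteq\lim_ne^{-nH(\alpha)}E_ye^{\langle\alpha,G_n\rangle}$$

*exist, are finite and are analytic in $\alpha\in\mathbb R^d$. Moreover $r>0$, and*

$$p_\alpha(y,dz)\doteq e^{\langle\alpha,g(z)\rangle-H(\alpha)}\frac{r(z;\alpha)}{r(y;\alpha)}\,p(y,dz)$$

*is a probability kernel. The sequence $\{S_n/n\}$ satisfies the large deviation principle with rate function $L(\beta)\doteq\sup_\alpha[\langle\alpha,\beta\rangle-H(\alpha)]$, which has compact level sets.*

In the setting of [9], the $p_\alpha$ are the twisted kernels used there. Let $\mathcal D$ denote the interior of $\{L<\infty\}$.

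PROPOSITION 2.2. *Assume Condition 2.1 and let $\mathcal C\subset\mathcal D$ be compact. There are $\rho,C<\infty$ such that, for all large $n$ and all $x\in n\mathcal C$,*

$$C^{-1}P\{|S_n-x|\le1\}\le n^{-d/2}e^{-nL(x/n)}\le CP\{|S_n-x|\le\rho\}.$$

Let $I\doteq\inf_{\bar A}L$, and let $\mathcal M$ be the set of minimizers of $L$ over $\bar A$. The first of the following conditions is the one imposed in [9].

CONDITION 2.2. $\inf_{A^\circ}L=I$.

CONDITION 2.3. $I<\infty$ and $\mathcal M\subset\mathcal D$.

CONDITION 2.4. There is $c>0$ such that, whenever $\beta\in\bar A$, $\operatorname{dist}(\beta,\mathcal M)<c$ and $0<t<c$, some ball of radius $ct$ is contained in $A\cap\{z:|z-\beta|\le t\}$.

REMARK 2.2. When $I<\infty$, Condition 2.4 holds for convex sets with nonempty interior, complements of convex sets, Lipschitz domains, and finite unions of these. Condition 2.3 is automatic if $L$ is finite everywhere. It also holds if $A$ is a finite union of convex sets whose interiors all meet $\mathcal D$. Indeed, $H$ is then strictly convex (Appendix B), so $L$ has slope $-\infty$ from a boundary point of $\mathcal D$ toward any point of $\mathcal D$ ([20], Lemma 26.2 and Theorem 26.3).

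2.3. *Bounded relative moments.* For $q>1$, Jensen's inequality gives $E[\bar X_n^q]\ge p_n^q$ for every nonnegative unbiased estimator. Following [16], we say that the relative moment of order $q$ is bounded if $E[\bar X_n^q]=O(p_n^q)$. This is the smallest possible order of magnitude, and $q=2$ is the case of bounded relative error.

**3. Statement of the main results.** As in [9], a control is a sequence of Borel functions $\alpha_j=\alpha_j(Y_{j-1},S_j/n)$, and the $j$th transition is simulated from $p_{\alpha_j}$. The likelihood ratio of the simulated law with respect to the original law is

$$\ell_k\doteq\prod_{j=1}^ke^{\langle\alpha_j,g(Y_j)\rangle-H(\alpha_j)}\frac{r(Y_j;\alpha_j)}{r(Y_{j-1};\alpha_j)}.$$

For $F\ge0$, the variable $F(S_n)/\ell_{n-1}$ computed from the simulated path is an unbiased estimator of $EF(S_n)$. Written as an expectation under the original law, its smallest $q$th moment is

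$$V_q^n(F)\doteq\inf_{\{\alpha_j\}}E[F(S_n)^q\ell_{n-1}^{1-q}].$$

We write $V_q^n(A)$ when $F=\mathbb 1_{nA}$. Thus $V_2^n(A)$ is the value function $V^n$ of [9].

THEOREM 3.1. *Assume Condition 2.1. For every $q>1$ and $\lambda>0$ there is $C<\infty$ such that, for all $n\ge1$ and all $f:\mathbb R^d\to\mathbb R$ with Lipschitz constant at most $\lambda$,*

$$\big(Ee^{-f(S_n)}\big)^q\le V_q^n(e^{-f})\le C\big(Ee^{-f(S_n)}\big)^q.$$

THEOREM 3.2. *Assume Condition 2.1 and let $q>1$.*

(a) *Under Condition 2.2, $\lim_n-\frac1n\log V_q^n(A)=qI$.*

(b) *Under Condition 2.3, there are $\rho,C<\infty$ such that, for all large $n$,*

$$V_q^n(A)\le C\,P\{\operatorname{dist}(S_n/n,A)\le\rho/n\}^q.$$

(c) *Under Conditions 2.3 and 2.4, there is $C<\infty$ such that, for all large $n$,*

$$p_n^q\le V_q^n(A)\le Cp_n^q.$$

Part (a) with $q=2$ contains Theorem 3.1 of [9]. Part (b) requires no regularity of $A$. Theorem 3.1 is proved in Appendix A. We first explain the idea informally, and then deduce Theorem 3.2.

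*Outline of the proof of Theorem 3.1.* Think of a Gaussian random walk, and let $e^{\phi(t,x)}$ be the conditional expectation of $e^{-f(S_n)}$ given $S_t=x$. In the diffusion approximation,

$$\partial_t\phi+\tfrac12\Delta\phi+\tfrac12|\nabla\phi|^2=0.$$

The zero variance scheme weights each step by $e^\phi$. An exponential twist reproduces only the linear part of $\phi$, and so loses an amount of order $|\nabla^2\phi|^2$ per step.

Now let $w=\gamma*\phi$, where $\gamma$ is a probability density of width $R$. Then

$$\partial_tw+\tfrac12\Delta w+\tfrac12|\nabla w|^2=-\tfrac12\operatorname{Var}_\gamma(\nabla\phi),\qquad|\nabla^2w|^2\le CR^{-2}\operatorname{Var}_\gamma(\nabla\phi).$$

For large $R$, the gain in the first relation exceeds the loss bounded by the second. Since $\phi$ is Lipschitz, $|w-\phi|\le CR$ for all $n$. Hence $e^{qw}$ is a Lyapunov function of the right size.

For a Markov chain we apply this idea to the space-time walk observed at returns to $K$. The dependence of $w$ on the state of the chain causes an additional loss. When the gain is small, this loss is of second order. When the gain is large, we hold the twist fixed long enough for the accumulated gain to dominate.

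PROOF OF THEOREM 3.2. Write $B^\delta$ for the closed $\delta$-neighborhood of a set $B$. For every $\lambda>0$, Theorem 3.1 gives

$$V_q^n(A)\le C\big(Ee^{-\lambda\operatorname{dist}(S_n,nA)}\big)^q.\tag{3.1}$$

Outside the event $\{S_n/n\in A^\delta\}$ the integrand is at most $e^{-n\lambda\delta}$. Also $\inf_{A^\delta}L\to I$ as $\delta\to0$. The large deviation upper bound, with $\lambda\to\infty$ and then $\delta\to0$, gives $\liminf_n-\frac1n\log V_q^n(A)\ge qI$. Together with $V_q^n(A)\ge p_n^q$ and the large deviation lower bound, this proves (a).

For (b) and (c), choose $\epsilon>0$ with $\mathcal C\doteq\mathcal M^{5\epsilon}\subset\mathcal D$. In case (c) require also $4\epsilon<c$. Let $\rho$ be given by Proposition 2.2, and let $\lambda_0$ be a Lipschitz constant of $L$ on $\mathcal C$. By compactness of level sets, there is $\delta>0$ such that the infimum of $L$ over $\{\beta\in A^\delta:\operatorname{dist}(\beta,\mathcal M)\ge\epsilon\}$ exceeds $I$. Fix $\lambda\ge\lambda_0+1$ with $\lambda\delta>I$. The event $\{S_n/n\notin\mathcal M^\epsilon\}$ then contributes $O(e^{-nI'})$ to the expectation in (3.1), for some $I'>I$.

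Put $B_n=(nA)^\rho$ in case (b) and $B_n=nA$ in case (c). For large $n$, the unit balls centered at the points $x\in d^{-1/2}\mathbb Z^d\cap n\mathcal M^{2\epsilon}$ cover $n\mathcal M^\epsilon$. For each such $x$, a nearest point of $n\bar A$ lies in $n\mathcal M^{4\epsilon}$. Hence there is $x'\in n\mathcal C$ with

$$\{z:|z-x'|\le\rho\}\subset B_n,\qquad|x-x'|\le\operatorname{dist}(x,nA)+C.$$

In case (b) we take the nearest point itself, and in case (c) we apply Condition 2.4 there with $t=2\rho/(cn)$. By Proposition 2.2,

$$\begin{aligned}E[e^{-\lambda\operatorname{dist}(S_n,nA)};S_n/n\in\mathcal M^\epsilon]&\le C\sum_xe^{-\lambda|x-x'|}P\{|S_n-x|\le1\}\\&\le C\sum_xe^{-|x-x'|}P\{|S_n-x'|\le\rho\}\\&\le CP\{S_n\in B_n\}.\end{aligned}$$

The last step uses that $|z-x'|\le\rho$ implies $z\in B_n$ and $|x-x'|\ge|x-z|-\rho$.

Finally, taking $x$ within distance 1 of $n\mathcal M$ shows that $P\{S_n\in B_n\}\ge C^{-1}n^{-d/2}e^{-nI}$. This absorbs the term $O(e^{-nI'})$. □

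## 4. Implementation issues and examples.

4.1. *The form of the control.* The control built in the proof is constant on blocks, each consisting of a bounded number of returns to $K$. Its value is the spatial gradient of a mollification of $\log u$, where $u$ is the Green function (A.3). This parallels the formal rule (4.1) of [9], with the large deviation value function replaced by a quantity that is accurate up to an additive constant.

The function $u$ involves expectations of the type being estimated. Thus our theorems, like Theorem 3.1 of [9], determine the performance attainable by dynamic schemes and make no claim about computing cost. The proof applies to any $u\ge\Phi$ whose logarithm satisfies (A.4), and then gives the bound $Cu(y_0,0)^q$.

4.2. *Examples.* The first example concerns the scope of Condition 2.1. The others show the limits of Theorem 3.2.

EXAMPLE 4.1. Suppose that $p(y,dz)$ has a bounded density with respect to a measure $\mu$. Suppose that for every $\Lambda$ there are a finite function $\mathcal V\ge1$ and a set $K\ni y_0$ such that:

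- $0<\mu(K)<\infty$, $g$ is bounded on $K$, and the density is bounded away from zero on $K\times K$;
- $\int e^{\Lambda(1+|g(z)|)}\mathcal V(z)p(y,dz)$ is bounded on $K$ and is at most $\mathcal V(y)$ off $K$.

The supermartingale inequality shows that $E_ye^{\Lambda Z_T}$ is finite everywhere and bounded on $K$. Decomposing according to the value of $T$ gives, for $y\in K$ and $B\subset K$,

$$E_y[e^{(\Lambda-1)Z_T};Y_T\in B]\le C\mu(B)E_y[Te^{(\Lambda-1)Z_T}]\le C\mu(B).$$

So Condition 2.1 holds with $m=1$ and $\nu$ proportional to $\mu|_K$.

This covers i.i.d. summands with an everywhere finite moment generating function, taking $\mathcal V$ constant on $K$ and on $K^c$. It also covers stable autoregressions with nondegenerate Gaussian noise and locally bounded $g(y)=o(|y|^2)$. There one takes $\mathcal V(y)=e^{\epsilon\|y\|^2}$, in a Euclidean norm for which the autoregression matrix is a strict contraction.

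EXAMPLE 4.2. *The relative error need not vanish.* Let $Y_1,Y_2,\dots$ be i.i.d. uniform on $[0,1]$, with $y_0=0$ and $g(y)=y$. Let $t(x)$ and $m(x)$ be the Lebesgue measure and the barycenter of $\{z\in[0,1]:x+z\in nA\}$. By Jensen's inequality, the integral of $e^{H(\alpha)-\alpha z}$ over this set is at least $v(x)\doteq t(x)e^{-L(m(x))}$ for every $\alpha$. Conditioning on the first $n-2$ transitions and using the Cauchy–Schwarz inequality gives

$$V_2^n(A)^{1/2}\ge E\big[v(S_{n-1})^{1/2}\big].\tag{4.1}$$

Take $A=[\beta_*,\infty)$ with $1/2<\beta_*<1$. Since $e^{H(\alpha)}>te^{\alpha m}$ when $0<t<1$, we have $v^{1/2}\ge t$ always, and $v^{1/2}\ge t+c$ for some $c>0$ when $1/4\le t\le3/4$. By the local central limit theorem under the twisted law, both $p_n=Et(S_{n-1})$ and $P\{1/4\le t(S_{n-1})\le3/4\}$ are of exact order $n^{-1/2}e^{-nL(\beta_*)}$. Hence $\liminf_nV_2^n(A)/p_n^2>1$.

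EXAMPLE 4.3. *The assumptions of [9] alone give no rate.* Keep the same chain, and let $\epsilon_n\to0$ be arbitrary. Choose $1>\beta_0>\beta_1>\cdots\downarrow\beta_*>1/2$, and put $\eta_k=L(\beta_{k-1})-L(\beta_k)>0$. For integers $n_k$ to be chosen, let $t_k=e^{-n_k\eta_k}$. Let $A_k$ be the set of $\beta\in(\beta_k,\beta_{k-1})$ such that the fractional part of $2n_k\beta$ lies in $(0,t_k)$. The open set $A=\bigcup_kA_k$ satisfies Conditions 2.2 and 2.3.

If $n=n_k$ and $n\beta_k\le x\le n\beta_{k-1}-1$, then $t(x)=t_k$ and $m(x)\in[1/4,3/4]$. By (4.1) and Cramér's theorem, as $n=n_k\to\infty$ with $k$ fixed,

$$V_2^n(A)\ge t_ke^{-2nL(\beta_k)+o(n)},\qquad P\{S_n/n\in A_1\cup\dots\cup A_k\}\le t_ke^{-nL(\beta_k)+o(n)}.$$

For $j>k$ we have $P\{S_n/n\in A_j\}\le nt_j$, and these terms are negligible if the later $n_j$ are large enough. A sufficiently rapidly growing sequence $n_k$ therefore gives $V_2^n(A)\ge e^{n\epsilon_n}p_n^2$ for infinitely many $n$. Thus Condition 2.4 cannot be dropped from Theorem 3.2(c).

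EXAMPLE 4.4. *Condition 2.3 cannot be dropped.* Let the $Y_j$, $j\ge1$, be i.i.d. with values $0,2,3$ and probabilities $1/2,1/4,1/4$. Let $y_0=-3$ and $g(y)=y$. Take $A=(-\infty,0]\cup[\beta_*,\infty)$, where $\beta_*\in(5/4,3)$ solves $L(\beta_*)=L(0)=\log2$. Conditions 2.2 and 2.4 hold, and $p_n\le Cn2^{-n}$.

The path of zeros and the $n-1$ paths with a single nonzero step, equal to 3, all lie in the event. Each has probability of order $2^{-n}$. Fix a control, and let $s_j$ be its conditional probability of a nonzero $j$th step after $j-1$ zeros. Under any twist, the corresponding probability of a 3 is at most $Cs_j^{3/2}$.

If $s_j\le n^{-1/2}$ for at least $n/2$ indices, the corresponding paths have total simulated probability at most $Cn^{-1/4}$. By the Cauchy–Schwarz inequality they contribute at least $C^{-1}n^{9/4}4^{-n}$ to the second moment. Otherwise the path of zeros has simulated probability at most $Ce^{-\sqrt n/2}$, and contributes even more. Hence $V_2^n(A)\ge C^{-1}n^{1/4}p_n^2$.

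EXAMPLE 4.5. *Geometric ergodicity is not enough.* From state 0 the chain stays at 0 with probability $1/2$, and jumps to $(k,1)$ with probability $2^{-k-1}$, $k\ge1$. It then moves through $(k,2),\dots,(k,2k)$ and back to 0. This chain is geometrically ergodic. Let $y_0=0$ and $g(0)=0$, and let $g(k,i)$ equal 1 for $i\le k$ and $-1$ for $i>k$.

The sum of $g$ over each excursion is zero. It follows that every positive eigenfunction of $e^{\alpha g(z)}p(y,dz)$ has eigenvalue 1, and that its twisted kernel is $p$ itself. Every dynamic scheme is therefore naive Monte Carlo. For $A=(1/2,\infty)$ and $n\ge3$, we get $V_2^n(A)=p_n$ with $0<p_n\le n2^{-n/2}$. Even asymptotic optimality fails.

## APPENDIX A

Suppose that $K,m,\nu,a,b$ are given by Condition 2.1 for some $\Lambda$. Let $\tau_i$ be the time of the $(im)$th return to $K$, with $\tau_0=0$. Call the path between $\tau_{i-1}$ and $\tau_i$ a *cycle*. Put

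$$\hat Y_i\doteq Y_{\tau_i},\qquad\xi_i\doteq(\tau_i,G_{\tau_i})\in\mathbb R^{1+d},$$

and abbreviate $\hat Y=\hat Y_1$, $X=\xi_1$ and $Z=Z_\tau$. Note that $|X|\le Z$. Condition 2.1 and the Cauchy–Schwarz inequality give

$$\frac{a^2}b\int h\,d\nu\le E_y[e^{tZ}h(\hat Y)]\le b\int h\,d\nu\qquad(y\in K,\ h\ge0,\ |t|\le\Lambda).\tag{A.1}$$

In particular $E_ye^{\Lambda Z_{\tau_k}}\le b^k$. Since $\tau_k\ge k$ and $\Lambda$ is arbitrary,

$$\Gamma(\lambda)\doteq\sup_{k\ge1}k^{-1}\log Ee^{\lambda Z_k}$$

is finite for all $\lambda>0$. It is nondecreasing, and $\Gamma(\lambda)\ge\lambda$. The following lemma is proved in Appendix B.

LEMMA A.1. *Let $\Lambda\ge\Gamma(\lambda)+2$. There is $C<\infty$ such that, for $y,z\in K$, $|\alpha|\le\lambda$ and $k\ge0$,*

$$E_ye^{\lambda Z_k}\le Ce^{\Gamma(\lambda)k},\qquad|H(\alpha)|\le\Gamma(\lambda)+1,\qquad r(y;\alpha)\le Cr(z;\alpha).$$

*Under $p_\alpha$ the chain returns to $K$ almost surely.*

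PROOF OF THEOREM 3.1. The lower bound is Jensen's inequality. For the upper bound, set

$$\Gamma=\Gamma(2\lambda),\qquad\lambda_1=\lambda+\Gamma+1,\qquad\lambda_2=\Gamma(\lambda_1)+1,\qquad\Lambda=10q\lambda_2,$$

and fix the corresponding $K,m,\nu,a,b$. No constant $C$ below depends on $n$ or $f$. Let $\ell^\alpha$ denote the likelihood ratio of the constant control $\alpha$. By Lemma A.1, for paths starting in $K$,

$$|\log\ell^\alpha_{\tau_k}|\le C+\lambda_2Z_{\tau_k}\qquad(|\alpha|\le\lambda_1).\tag{A.2}$$

Put $N=n-1$ and replace $f$ by $f(g(y_0)+\cdot)$. The quantity to be estimated becomes $\bar p\doteq Ee^{-f(G_N)}$. For $y\in K$ and $\xi=(t,x)\in\mathbb R^{1+d}$, define

$$\Phi(\xi)\doteq e^{-f(x)-(\Gamma+1)|t-N|},\qquad u(y,\xi)\doteq\sum_{i\ge0}E_y\Phi(\xi+\xi_i).\tag{A.3}$$

The next two lemmas are proved in Appendix C.

LEMMA A.2. *The function $u$ is finite, $u\ge\Phi$, and $u(y_0,0)\le C\bar p$. For $y,z\in K$, the function $\phi=\log u$ satisfies*

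$$\begin{gathered}|\phi(y,\xi)-\phi(y,\xi')|\le\lambda_1|\xi-\xi'|,\qquad|\phi(y,\xi)-\phi(z,\xi)|\le C,\\E_ye^{\phi(\hat Y,\xi+X)}\le e^{\phi(y,\xi)}.\end{gathered}\tag{A.4}$$

LEMMA A.3. *Let $\phi$ be a Borel function satisfying (A.4). There are a set $K_0\subset K$ with $\nu(K_0)=1$, an integer $M\le C$, a Borel function $W$ with $|W-\phi|\le C$, and Borel maps $\alpha=\alpha(y,\xi)$ and $k=k(y,\xi)\in\{1,M\}$, such that $|\alpha|\le\lambda_1$ and*

$$E_y\big[e^{qW(\hat Y_k,\xi+\xi_k)}(\ell^\alpha_{\tau_k})^{1-q}\big]\le e^{qW(y,\xi)}\qquad(y\in K_0).\tag{A.5}$$

We construct a history dependent control in blocks. The first block is one cycle with $\alpha=0$. Every later block starts in $K_0$ almost surely. If it starts at time $t$, it uses the parameter $\alpha(Y_t,(t,G_t))$ for $k(Y_t,(t,G_t))$ cycles. Let $0=t_0<t_1<\cdots$ be the starting times.

By (A.5),

$$\mathcal N_i\doteq e^{qW(Y_{t_i},(t_i,G_{t_i}))}\ell_{t_i}^{1-q},\qquad i\ge1,$$

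is a supermartingale under $P$. By (A.1) and Lemma A.2, $E\mathcal N_1\le Cu(y_0,0)^q\le C\bar p^q$. Stop it at the first $i$ with $t_i\ge t$, and use $e^W\ge C^{-1}\Phi$. This gives

$$E[e^{-qf(G_t)}\ell_t^{1-q};\text{a block starts at }t]\le C\bar p^qe^{q\lambda_2(N-t)}\tag{A.6}$$

for $1\le t\le N$. For $t=0$, (A.6) follows directly from Lemma A.2.

It remains to handle the block in progress at time $N$. The twisted chain returns to $K$, so $\ell_j^\alpha=E_y[\ell^\alpha_{\tau_k}\mid Y_0,\dots,Y_j]$ on $\{\tau_k>j\}$. Jensen's inequality, (A.2) and (A.1) yield, for $y\in K$ and $k\le M$,

$$E_y[e^{q\lambda Z_j}(\ell_j^\alpha)^{1-q};\tau_k>j]\le CE_y[e^{2q\lambda_2Z_{\tau_k}};\tau_k>j]\le Ce^{-8q\lambda_2j}.$$

Decompose according to the last starting time $t\le N$. With (A.6) we obtain

$$E[e^{-qf(G_N)}\ell_N^{1-q}]\le C\bar p^q\sum_{t\le N}e^{-7q\lambda_2(N-t)}\le C\bar p^q.$$

Finally we pass to a feedback control. Let $v_N(y,x)=e^{-qf(x)}$ and

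$$v_{j-1}(y,x)=\min_{|\alpha|\le\lambda_1}\int\Big(\frac{dp_\alpha(y,\cdot)}{dp(y,\cdot)}(z)\Big)^{1-q}v_j(z,x+g(z))\,p(y,dz).$$

The integral is lower semicontinuous in $\alpha$ by Fatou's lemma. A jointly Borel function that is lower semicontinuous in a compact variable has a Borel minimizer ([3], Corollary 1). Backward induction shows that these minimizers form a feedback control whose cost is no larger than that of the control above. □

## APPENDIX B

**Spectral and local estimates.**

PROOF OF LEMMA A.1 AND PROPOSITION 2.1. Fix $\lambda$, write $\Gamma=\Gamma(\lambda)$, and let $\Lambda\ge\Gamma+2$. By (A.1) and Markov's inequality, there is $j$ such that $P\{\tau\le j,\hat Y\in\cdot\}\ge(a/2)\nu$. Hence, for $y\in K$,

$$E_ye^{\lambda Z_k}\le bE_\nu e^{\lambda Z_k}\le(2b/a)Ee^{\lambda Z_{j+k}}\le Ce^{\Gamma k}.$$

For $|\alpha|\le\lambda$ and $|\zeta|\le\Gamma+1$, consider the kernel on $K$ given by

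$$\mathcal K_{\zeta,\alpha}(y,dz)=E_y[e^{\langle\alpha,G_T\rangle-\zeta T};Y_T\in dz].$$

By (A.1), its $m$th power has a $\nu$-density between $a^2/b$ and $b$. Such a kernel has a simple dominant eigenvalue, with an eigenfunction bounded above and away from zero ([13], Theorem III.10.1). By commutation, this is also an eigenfunction of $\mathcal K_{\zeta,\alpha}$, whose eigenvalue is the spectral radius.

The spectral radius is continuous and strictly decreasing in $\zeta$. It is less than 1 at $\zeta=\Gamma+1$, because

$$\mathcal K_{\Gamma+1,\alpha}^k1(y_0)\le\sum_{t\ge k}e^{-(\Gamma+1)t}Ee^{\lambda Z_t}\le\sum_{t\ge k}e^{-t}.$$

It exceeds 1 at $\zeta=-\Gamma-1$, because $(\mathcal K_{\zeta,\alpha}^k1)(\mathcal K_{-\zeta,-\alpha}^k1)\ge1$. Let $H$ be the unique $\zeta$ at which it equals 1. Extend the eigenfunction $r$ to $\mathcal S$ by

$$r(y)=E_y[e^{\langle\alpha,G_T\rangle-HT}r(Y_T)].$$

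Conditioning on the first step shows that $(H,r)$ defines a probability kernel $p_\alpha$. The same formula shows that this kernel returns to $K$ almost surely. On $K$, (A.1) gives $r(y)/r(z)\le b^2/a^2$.

We now identify $(H,r)$ with the limits in Proposition 2.1. Let $\mathcal V=1$ on $K$ and $\mathcal V(y)=E_ye^{\Lambda Z_T}$ off $K$. Then $r\le C\mathcal V$ and

$$\int e^{\Lambda(1+|g(z)|)}\mathcal V(z)\,p(y,dz)\le\mathcal V(y)+b\mathbb 1_K(y).\tag{B.1}$$

Consequently $p_\alpha(\mathcal V/r)\le e^{-1}\mathcal V/r+C\mathbb 1_K$. The kernel $p_\alpha$ is irreducible and aperiodic, and $K$ is petite for it by (A.1). Under these conditions its powers converge geometrically to the invariant law in the operator norm weighted by $\mathcal V/r$ ([18], Theorem 16.0.1).

Equivalently, $e^H$ is a simple, isolated and dominant eigenvalue of $e^{\langle\alpha,g(z)\rangle}p(y,dz)$ on the space of functions bounded by a multiple of $\mathcal V$. By (B.1), this operator is analytic in $\alpha$. Analytic perturbation of a simple eigenvalue [14] gives, for some $\vartheta<1$,

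$$E_ye^{\langle\theta,G_n\rangle}=e^{nH(\theta)}\big(r(y;\theta)+O(\vartheta^n)\mathcal V(y)\big),\tag{B.2}$$

uniformly for $\theta$ in a complex neighborhood of $\alpha$. Here $H$ and $r$ are analytic in $\theta$. At $\theta=\alpha$ they agree with the pair constructed above, up to a positive factor in $r$. This proves the assertions about $H$ and $r$. The large deviation principle follows from the Gärtner–Ellis theorem ([6], Theorem 2.3.6). □

PROOF OF PROPOSITION 2.2. We may assume $\mathcal D\ne\emptyset$, and we first show that $\nabla^2H$ is positive definite. Fix $\alpha$, take $\lambda>|\alpha|$ above, and let $v\ne0$. Put $c=\partial_vH(\alpha)$ and $h=\partial_v\log r(\cdot;\alpha)$, which is bounded on $K$.

Differentiate $E_y\ell_\tau^\alpha=1$ twice in the direction $v$. Integrate with respect to the invariant law $\pi$ of the twisted chain $\{\hat Y_i\}$, which is equivalent to $\nu$. With $E^\alpha$ denoting expectation under $p_\alpha$, this gives

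$$\partial_v^2H(\alpha)\,E^\alpha_\pi\tau=E^\alpha_\pi\big[(\langle v,G_\tau\rangle-c\tau+h(\hat Y)-h(Y_0))^2\big].$$

Suppose that this vanishes. Then, for small $t$, the kernel $\mathcal K^m_{H(\alpha)+tc,\alpha+tv}$ is conjugate by $e^{th}$ to $\mathcal K^m_{H(\alpha),\alpha}$, up to $\nu$-null sets. Thus $H(\alpha+tv)=H(\alpha)+tc$ for small $t$, and by analyticity for all $t$. This forces $\{L<\infty\}$ into a hyperplane, a contradiction.

For $x\in n\mathcal C$, let $\alpha$ solve $\nabla H(\alpha)=x/n$. These $\alpha$ range over a compact set. Consider the measure

$$\mathfrak m(dz)=e^{\langle\alpha,z\rangle-nH(\alpha)}P\{S_n\in dz\}.$$

By (B.2), for $|\omega|$ at most some small $\omega_0$, its Fourier transform is

$$\exp\big\{i\langle\omega,x\rangle-\tfrac n2\langle\omega,\nabla^2H(\alpha)\omega\rangle+O(n|\omega|^3)\big\}\big(c(\alpha)+O(|\omega|+\vartheta^n)\big),$$

where $c(\alpha)$ is continuous and positive. Choose a Schwartz function $\Psi\ge0$ that is at least 1 on the unit ball and whose Fourier transform is supported in $\{|\omega|\le\omega_0\}$. Fourier inversion gives, uniformly for large $n$,

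$$\sup_{x'}\int\Psi(z-x')\,\mathfrak m(dz)\le Cn^{-d/2},\qquad\int\Psi(z-x)\,\mathfrak m(dz)\ge C^{-1}n^{-d/2}.$$

By the first bound, every unit ball has mass at most $Cn^{-d/2}$. So, for a large fixed $\rho$, the region $|z-x|>\rho$ contributes less than half of the second lower bound. The ball $|z-x|\le\rho$ therefore has mass at least $C^{-1}n^{-d/2}$. On bounded balls around $x$, the factor $e^{\langle\alpha,z\rangle-nH(\alpha)}$ is comparable to $e^{nL(x/n)}$, and the proposition follows. □

## APPENDIX C

**Proofs of Lemmas A.2 and A.3.** We use the constants fixed in the proof of Theorem 3.1. The symbol $\asymp$ means that a ratio lies between $C^{-1}$ and $C$.

PROOF OF LEMMA A.2. We have

$$\Phi(t+k,x+G_k)\le\Phi(t,x)e^{2(\Gamma+1)|t-N|}e^{\lambda Z_k-(\Gamma+1)k},$$

so $u$ is finite by Lemma A.1. The Lipschitz bound is inherited from $\log\Phi$. The other two assertions of (A.4) follow from (A.1) and the identity $u(y,\xi)=\Phi(\xi)+E_yu(\hat Y,\xi+X)$.

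Let $m_t=E[e^{-f(G_t)};t\in\{\tau_0,\tau_1,\dots\}]$. For $y\in K$, we have $E_ye^{-\lambda Z_k}\ge1/E_ye^{\lambda Z_k}\ge C^{-1}e^{-\Gamma k}$. The Markov property then gives $m_t\le C\bar pe^{\Gamma(N-t)}$ for $t\le N$.

For $t>N$, decompose according to the last $\tau_i\le N$. By the Cauchy–Schwarz inequality and Lemma A.1,

$$m_t\le\sum_{s\le N}m_s\sup_{y\in K}E_y[e^{\lambda Z_{t-s}};\tau>N-s]\le C\sum_{s\le N}m_se^{\Gamma(t-s)-\Lambda(N-s)/2}\le C\bar pe^{\Gamma(t-N)}.$$

Hence $u(y_0,0)=\sum_tm_te^{-(\Gamma+1)|t-N|}\le C\bar p$. □

PROOF OF LEMMA A.3. We introduce a width $R\ge1$, to be fixed at the end. Until then, constants do not depend on $R$, $M$ or $\xi$.

*Step 1. A change of coordinates.* Call a triple $\omega=(y,z,X)$ an *edge* from $y$ to $z$. Under $P_\nu$, the pair $(Y_0,\hat Y)$ has a density between $a$ and $b$ with respect to $\nu\otimes\nu$. Divide the law of $(Y_0,\hat Y,X)$ by this density. The result is a law $\mu$ on edges, with independent $\nu$-distributed endpoints, that satisfies $E_\mu[e^{\Lambda|X|}\mid y,z]\le b/a$.

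A random *triangle* is obtained as follows. Take independent points $o,y,z$ with law $\nu$. Given these, take independent edges $\omega_1$ from $o$ to $y$, $\omega_2$ from $y$ to $z$, and $\omega_3$ from $o$ to $z$, using the conditional laws of $\mu$. Let $D=X_1+X_2-X_3$, and let $\mathbb V$ be the linear span of the support of $D$.

Let $\chi(z)$ be a bounded version of $E_\mu[X\mid z]$. Then $E[D\mid\omega_2]=X_2+\chi(y)-\chi(z)$ belongs to $\mathbb V$ almost surely. Replace $X$ by $X+\chi(Y_0)-\chi(\hat Y)$, and $\phi(y,\xi)$ by $\phi(y,\xi+\chi(y))$. This preserves (A.4), leaves $D$ unchanged, and changes $\phi$ by a bounded amount. It suffices to prove the lemma in the new coordinates.

In these coordinates $|\xi_k|\le Z_{\tau_k}+C$. Moreover, $X\in\mathbb V$ holds $P_y$-almost surely for all $y$ in a Borel set $K_0$ with $\nu(K_0)=1$. All gradients and Lebesgue integrals below are taken along $\mathbb V$.

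*Step 2. The mollifier.* Choose a basis of $\mathbb V$ in the support of $D$. Choose balls $B_i$ around its elements, so small that any points $D_i\in B_i\cap\mathbb V$ form a basis whose dual basis $\{D_i^*\}$ is bounded by $C$. Call an edge *short* if $|X|\le c_0$. Take $c_0$ so large that $\mu(\text{short}\mid y,z)\ge1/2$ almost everywhere, and each event

$$\{D\in B_i\text{ and all three edges are short}\}$$

has positive probability. Let $\triangle_i$ be independent triangles conditioned on these events, with corresponding vectors $D_i$. Let $U_i$ be uniform on $[0,1]$, independent of each other and of the triangles. Define probability densities on $\mathbb V$ by

$$\gamma_0(v)\propto e^{-|v|/R},\qquad\gamma(v)=E\gamma_0\Big(v-\sum_iU_iD_i\Big).$$

Then $\gamma_0\le C\gamma$ and $\gamma(v-x)\ge e^{-|x|/R}\gamma(v)$. Put

$$w(y,\xi)=\int\phi(y,\xi+v)\gamma(v)\,dv,$$

and define $w_0$ in the same way from $\gamma_0$. Both are continuously differentiable along $\mathbb V$, with gradient bounded by $\lambda_1$. Also $|w-\phi|\le CR$.

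*Step 3. The Jensen gap.* For an edge $\omega=(y,z,X)$, let

$$\delta(\omega,\xi)=\phi(z,\xi+X)-\phi(y,\xi).$$

Define $\bar\delta$ and $\delta_0$ by the same formula with $w$ and $w_0$ in place of $\phi$. All three are bounded in absolute value by $C+\lambda_1|X|$. Since $E_ye^\delta\le1$, Jensen's inequality gives

$$s(y,\xi)\doteq-\log E_ye^{\bar\delta(\omega,\xi)}\in[0,C].$$

For $x\in\mathbb V$, write $\gamma(\cdot-x)=t\gamma+(1-t)\gamma'$, where $t=e^{-|x|/R}$ and $\gamma'$ is a probability density. Hölder's inequality, followed by Jensen's inequality for $\gamma'$, gives $s(y,\xi+x)\ge ts(y,\xi)$. By symmetry,

$$e^{-|x|}s(y,\xi)\le s(y,\xi+x)\le e^{|x|}s(y,\xi).\tag{C.1}$$

From now on fix $\xi$, and set

$$\sigma=\int s(y,\xi)\,\nu(dy),\qquad\varepsilon=\frac{\sqrt\sigma}R,\qquad\varrho(\omega)^2=\int\big(\delta(\omega,\xi+v)-\bar\delta(\omega,\xi)\big)^2\gamma(v)\,dv.$$

The inequality $\int e^{\delta(\omega,\xi+v)}\gamma(v)\,dv\ge e^{\bar\delta(\omega,\xi)}$ holds for every edge. On short edges $\delta$ is bounded, so Taylor's formula improves it by $\varrho^2/C$. Taking expectations gives $E_y[\varrho^2;\text{short}]\le Cs(y,\xi)$. Therefore

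$$\int_{\text{short}}\varrho\,d\mu\le C\sqrt\sigma.\tag{C.2}$$

*Step 4. The function $w$ is nearly affine.* For $x\in\mathbb V$, the function $\gamma_0(\cdot-x)-\gamma_0$ has integral zero and is bounded in absolute value by $R^{-1}e^{|x|}\gamma_0$. Hence

$$|\delta_0(\omega,\xi+x)-\delta_0(\omega,\xi)|\le CR^{-1}e^{|x|}\varrho(\omega).\tag{C.3}$$

Consider a triangle with first vertex $o$, and a further edge $\omega=(o,z,X)$, where $z$ now denotes an arbitrary point. Telescoping gives, for every $\xi'$,

$$\begin{aligned}&w_0(z,\xi'+X+D)-w_0(z,\xi'+X)\\&\qquad=\delta_0(\omega_1,\xi')+\delta_0(\omega_2,\xi'+X_1)-\delta_0(\omega_3,\xi'+D)+\delta_0(\omega,\xi'+D)-\delta_0(\omega,\xi').\end{aligned}$$

Let $c(\triangle)=\delta_0(\omega_1,\xi)+\delta_0(\omega_2,\xi)-\delta_0(\omega_3,\xi)$. If all four edges are short, take $\xi'=\xi+x-X$ and apply (C.3) to get

$$|w_0(z,\xi+x+D)-w_0(z,\xi+x)-c(\triangle)|\le CR^{-1}e^{|x|}\Big(\varrho(\omega)+\sum_{j=1}^3\varrho(\omega_j)\Big).\tag{C.4}$$

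For fixed triangles $\triangle_i$, let $w^\triangle(z,\cdot)$ be the average of $w_0(z,\cdot+\sum_iU_iD_i)$ over the $U_i$. Integrating in $U_i$ shows that $\langle\nabla w^\triangle(z,\xi+x),D_i\rangle$ is the average of

$$w_0(z,\xi+x'+D_i)-w_0(z,\xi+x'),\qquad x'=x+\sum_{j\ne i}U_jD_j.$$

Thus (C.4) compares $\nabla w^\triangle(z,\xi+x)$ with $\sum_ic(\triangle_i)D_i^*$, a vector that does not depend on $z$ or $x$.

Average the connecting edge $\omega$ with respect to $\mu(\cdot\mid o,z,\text{short})$, and then average over the triangles. The average of $\nabla w^\triangle$ is $\nabla w$. When $z$ has law $\nu$, every edge involved is short and has law at most $C\mu$. By (C.2), we obtain a vector $\theta\in\mathbb V$ and a function $h\ge0$ such that, for $\nu$-almost every $z$ and all $x\in\mathbb V$,

$$|\nabla w(z,\xi+x)-\theta|\le e^{|x|}h(z),\qquad\int h\,d\nu\le C\varepsilon.\tag{C.5}$$

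After adding $C\varepsilon$ to $h$, we may take $\theta=\int\nabla w(z,\xi)\,\nu(dz)$. Then $|\theta|\le\lambda_1$, and $\theta$ is a Borel function of $\xi$.

*Step 5. The Lyapunov function.* Define, for all $\xi'$,

$$W(y,\xi')=\log E_ye^{w(\hat Y,\xi'+X)}=w(y,\xi')-s(y,\xi').$$

Then $|W-\phi|\le CR$ and $|W(y,\xi')-W(z,\xi')|\le C$. The probability density $e^{w(\hat Y,\xi'+X)-W(y,\xi')}$ lies between $C^{-1}e^{-\lambda_1|X|}$ and $Ce^{\lambda_1|X|}$, and $\nabla W(y,\xi')$ is the mean of $\nabla w(\hat Y,\xi'+X)$ under it.

By (C.5) and (A.1), $|\nabla W(y,\xi+x)-\theta|\le C\varepsilon e^{|x|}$ for every $y\in K_0$. Consequently the remainder $\eta(y,x)\doteq W(y,\xi+x)-W(y,\xi)-\langle\theta,x\rangle$ satisfies

$$|\eta(y,x)|\le\min\{2\lambda_1|x|,\ C\varepsilon e^{|x|}\}\qquad(y\in K_0,\ x\in\mathbb V).\tag{C.6}$$

Let $s_W(y)=W(y,\xi)-\log E_ye^{W(\hat Y,\xi+X)}$. Then $0\le s_W\le C$ and

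$$1-e^{-s_W(y)}=E_y\big[e^{w(\hat Y,\xi+X)-W(y,\xi)}\big(1-e^{-s(\hat Y,\xi+X)}\big)\big].$$

It follows from (C.1) and (A.1) that

$$s_W(y)\asymp\sigma\qquad(y\in K_0).\tag{C.7}$$

*Step 6. Comparison with the eigenfunction.* Write $\theta=(\zeta,\alpha)\in\mathbb R\times\mathbb R^d$. This $\alpha$ is the control. Put

$$\kappa=\zeta+H(\alpha),\qquad\psi(y)=W(y,\xi)-\langle\theta,\chi(y)\rangle-\log r(y;\alpha).$$

Then $|\kappa|\le2\lambda_2$, and the oscillation of $\psi$ on $K_0$ is at most $C$. Subtract a constant so that $\sup_{K_0}\psi=0$. Direct substitution gives

$$\begin{aligned}J_k&\doteq W(\hat Y_k,\xi+\xi_k)-W(y,\xi)-\log\ell^\alpha_{\tau_k}\\&=\kappa\tau_k+\psi(\hat Y_k)-\psi(y)+\eta(\hat Y_k,\xi_k).\end{aligned}\tag{C.8}$$

The desired inequality (A.5) is $E_y^\alpha e^{qJ_k}\le1$. We know that $E_y^\alpha e^{J_1}=e^{-s_W(y)}$. By (A.1) and (A.2),

$$E_y^\alpha e^{9q\lambda_2Z_{\tau_k}}\le Cb^k,$$

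which covers all the exponential moments used below.

By (C.6), removing $\eta$ from $\log E_y^\alpha e^{J_1}$ changes it by $O(\varepsilon)$. Hence, on $K_0$,

$$\psi(y)=\log E_y^\alpha e^{\psi(\hat Y)}+\Delta(y)+s_W(y)+O(\varepsilon),\tag{C.9}$$

where

$$\Delta(y)=\log\frac{E_y^\alpha e^{\kappa\tau+\psi(\hat Y)}}{E_y^\alpha e^{\psi(\hat Y)}}.$$

Since $\tau\ge1$ and $\tau$ has the exponential moments above, $\Delta$ has the sign of $\kappa$ and $|\kappa|\le|\Delta|\le C|\kappa|$.

Evaluate (C.9) along points where $\psi$ approaches its infimum, and then its supremum. This gives $\inf(\Delta+s_W)\le C\varepsilon$ and $\sup(\Delta+s_W)\ge-C\varepsilon$. In view of (C.7), and with $\kappa^-=\max(-\kappa,0)$,

$$|\kappa|\le C(\sigma+\varepsilon),\qquad\sigma\le C(\kappa^-+\varepsilon).\tag{C.10}$$

Now (C.9) reads $e^{\psi(y)}=E_y^\alpha e^{\psi(\hat Y)}+O(\sigma+\varepsilon)$. By (A.1) and (A.2), the twisted law of $\hat Y$ dominates $C^{-1}\nu$. It therefore contracts oscillations by the factor $1-C^{-1}$, and we conclude that

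$$\sup_{K_0}|\psi|\le C(\sigma+\varepsilon).\tag{C.11}$$

*Step 7. The choice of block length.* By (C.6), (C.8), (C.10) and (C.11),

$$|J_1|\le\min\{C(\sigma+\varepsilon)e^Z,\ C+4\lambda_2Z\}.$$

Use the elementary inequality $e^{qx}\le1+q(e^x-1)+q^2x^2e^{q|x|}$. Together with (C.7), it yields

$$E_y^\alpha e^{qJ_1}\le1-\frac\sigma C+C\Big(\sigma^2+\frac\sigma{R^2}\Big).$$

So there is $\sigma_0>0$ such that (A.5) holds with $k=1$ whenever $\sigma\le\sigma_0$ and $R$ is large.

Suppose instead that $\sigma>\sigma_0$. Since $\varepsilon\le C/R$, (C.10) shows that $\kappa\le-\kappa_0$ for large $R$, where $\kappa_0>0$ does not depend on $R$. Choose $M$ so that $\kappa_0M$ exceeds the bound on the oscillation of $\psi$ by 1. Then (C.8) gives $J_M\le-1+|\eta(\hat Y_M,\xi_M)|$. By (C.6) and $e^x\le1+xe^x$,

$$E_y^\alpha e^{qJ_M}\le e^{-q}\Big(1+\frac{Cb^M}R\Big).$$

For large $R$ this is at most 1, so (A.5) holds with $k=M$.

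The constants $\sigma_0$, $M$ and $R$ have been chosen in this order. None depends on $\xi$, and they depend on $\phi$ only through the constants in (A.4). With $R$ now fixed, $|W-\phi|\le C$, and the lemma is proved. □
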